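\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{A Direct Proof that the $A_\infty$ Ext Algebra of a Point
Determines its Formal Neighbourhood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of Segal presents the completion of an augmented algebra in
terms of the $A_\infty$ products on its Ext algebra. We give a short
proof, valid over any field. It uses one defining equation of an
$A_\infty$-morphism, some linear algebra, and an induction on the power
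of the augmentation ideal. It needs neither deformation functors nor
bar-cobar duality. The same argument gives the graded version of the
theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

In many situations the generators and relations of an algebra can be
read off from its cohomology. The classical case is a connected graded
algebra $A$ over a field $k$, where $\Ext^1_A(k,k)$ counts the
generators and $\Ext^2_A(k,k)$ counts the relations. If $A$ is Koszul
then the Yoneda product also says what the relations are. For relations
of higher degree one needs the higher products $m_n$ of the natural
$A_\infty$-structure on $\Ext$.

What survives when there is no grading? Let $A=S\oplus I$ be an
augmented algebra over $S=k^r$, so that $S$ is a sum of $r$
one-dimensional $A$-modules, or \emph{points}. Write
$H=\Ext_A(S,S)$, and collect the products of degree one classes into a
single map $m=\sum m_n: TH^1\to H^2$. The answer is the main theorem of
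Segal's paper \cite[Theorem 2.14]{segal}.

\begin{claim}\label{claim}
If $H^1$ is finite-dimensional, then $\hat A=\varprojlim A/I^n$ is
isomorphic, as an augmented $S$-algebra, to the quotient of
$\hat T\big((H^1)^\vee\big)$ by the closed two-sided ideal generated by
the image of
$$m^\vee:(H^2)^\vee\to \hat T\big((H^1)^\vee\big).$$
\end{claim}

Nothing is assumed about the size of $A$ or of $H^2$. We prove the
claim in this generality as Theorem \ref{main}.

The plan is as follows. The $A_\infty$-structure on $H$ comes with a
morphism $f$ to the cochains of $A$, and the components of $f$ expand
each $a\in A$ as a non-commutative power series $\rho(a)$. The equation
satisfied by $f$ says that the error $\rho(a)\rho(b)-\rho(ab)$ is, to
leading order, one of the proposed relations. So $\rho$ becomes a
homomorphism once we impose them. Conversely, every proposed relation
is, to leading order, of the form $\sum\rho(a_s)\rho(b_s)$ with
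$\sum a_sb_s=0$ in $A$. So we have imposed nothing that was not already
true in $A$. An induction turns these two observations into a proof.

\subsection{An example}

Take $A=k[x]/(x^3)$, and let $\xi,\eta$ be the functionals on $I$ dual
to the basis $x,x^2$. Then $H^1$ is spanned by $\xi$, and $H^2$ by the
class of the cocycle $\xi\eta+\eta\xi$. Choosing everything to respect
the grading, we get
$$f_1(\xi)=\xi,\qquad f_2(\xi,\xi)=\eta,\qquad
m_3(\xi,\xi,\xi)=[\xi\eta+\eta\xi],$$
and the remaining $f_n$ and $m_n$ vanish on powers of $\xi$. The
proposed relation in $k[[X]]$ is therefore $X^3$, and the expansion is
$$\rho(a)=\xi(a)X+\eta(a)X^2\qquad (a\in I).$$
The relation appears as $\rho(x)\rho(x^2)$, that is, as the expansion
of the identity $x\cdot x^2=0$.

\subsection{Notation and basics}

The field $k$ is arbitrary, and $S=k^r$ has idempotents $1_1,\dots,1_r$.
Tensor products are over $S$. For an $S$-bimodule $M$ we put
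$M_{ij}=1_iM1_j$, and we make $M^\vee=\Hom_k(M,k)$ into a bimodule by
$(M^\vee)_{ij}=(M_{ij})^\vee$. We write
$TM=\bigoplus_{n\geq0}M^{\otimes n}$ and
$\hat TM=\prod_{n\geq 0}M^{\otimes n}$.

An \emph{augmented $S$-algebra} is a $k$-algebra $A=S\oplus I$ in which
$S$ is a unital subalgebra and $I$ is a two-sided ideal. We denote the
multiplication of $I$ by $\mu:I\otimes I\to I$.

All $A_\infty$-algebras and their morphisms are taken in $S$-bimodules.
We use the suspended sign convention, in which inputs of degree one
produce no signs. This is the convention in which the Maurer-Cartan
equation reads $\sum m_n(a^{\otimes n})=0$, as it does in \cite{segal}.

\section{The Formal Neighbourhood of a Point}

Claim \ref{claim} has a long history. Keller \cite{keller} stated a
version for finite quivers with admissible relations, Laudal
\cite{laudal} has a related result in terms of Massey products, and Lu,
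Palmieri, Wu and Zhang \cite{LPWZ} treated connected graded algebras.
Segal's proof shows that the two algebras pro-represent the same
deformation functor up to inner automorphisms. It relies on the
homotopy invariance of Maurer-Cartan sets modulo gauge. Booth
\cite{booth} has since extended this approach to derived deformations.

The shortest earlier route that we know goes through Koszul duality.
One passes to augmented models, shows by a filtration and K\"unneth
argument that the bar construction preserves quasi-isomorphisms,
computes the zeroth cohomology coalgebra of two bar constructions, and
dualises. See Positselski \cite{positselski} for the general theory, and
P\'al and Quick \cite{PQ} for a recent use with pro-$p$ groups.

The closest work to ours is that of Wang-Erickson
\cite[Corollary 6.2.6]{WE}, summarised in \cite[Section 3]{WE2}. He
writes down the map $\rho$, and proves by deformation theory that it is
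an isomorphism in any characteristic. Kawamata \cite{kawamata} builds
versal deformations of sheaves from the same data. Both constructions
are algebraic relatives of Chen's formal power series connections
\cite{chen}, whose flatness corresponds to our Lemma \ref{error}. Our
induction follows the pattern of Stallings' theorem on central series
\cite{stallings}, where information about first and second homology is
likewise propagated one nilpotent quotient at a time.

So neither the theorem nor the map is new. Our contribution is the
direct check that $\rho$ is bijective. It replaces both of the
invariance theorems mentioned above, and it does not even use the
$A_\infty$ relations among the $m_n$.

\subsection{Cochains and their minimal model}

Fix an augmented $S$-algebra $A=S\oplus I$. The reduced bar resolution
gives the standard dga model $C$ for $\RHom_A(S,S)$. It has
$C^n=(I^{\otimes n})^\vee$, the cup product, and the differential
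$$d\phi(a_0\otimes\dots\otimes a_n)=\sum_{l=1}^n(-1)^l
\phi(a_0\otimes\dots\otimes a_{l-1}a_l\otimes\dots\otimes a_n).$$
We only need these in low degrees. The differential is zero on $C^0$,
and for $\phi,\psi\in C^1$ we have
$$d\phi=-\phi\circ\mu,\qquad
(\phi\psi)(a\otimes b)=\phi(a)\psi(b)\quad(a\in I_{ij},\ b\in I_{jl}).$$
In particular $H^1=(I/I^2)^\vee$.

Kadeishvili's theorem \cite{kadeishvili} provides an
$A_\infty$-structure $\{m_n\}$ on the cohomology $H$ of $C$, with
$m_1=0$, and an $A_\infty$-morphism $\{f_n\}:H\to C$ such that $f_1$
sends each class to a representing cocycle. Since
$A_\infty$-quasi-isomorphisms of algebras in $S$-bimodules are
invertible up to homotopy \cite[Chapter 1]{lefevre}, a structure
computed from any quasi-isomorphic dga also admits such a morphism. This
includes the unreduced bar model used in \cite{segal}. These facts serve
only to say what the natural $A_\infty$-structure is. From now on
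$m=\sum m_n$ and $f=\sum f_n$ are any such pair.

Assume that $H^1$ is finite-dimensional, and put $V=(H^1)^\vee=I/I^2$.
Choose a basis of each $V_{ij}$ and call its elements \emph{arrows}. The
paths $w$ in these arrows, including the trivial paths $1_i$, form a
basis of $TV$. Let $w^*$ be the dual basis of $TH^1$. For a non-trivial
path $w$ we abbreviate
$$f_w=f(w^*)\in C^1,\qquad m_w=m(w^*)\in H^2,$$
and for a trivial path we set both to zero. The defining equation of an
$A_\infty$-morphism, evaluated on $w^*$, is
\begin{equation}\label{morphism}
df_w+\sum_{w=uv}f_uf_v=\sum_{w=uw'v}f(u^*\otimes m_{w'}\otimes v^*).
\end{equation}
The sums run over all factorisations of $w$, with trivial factors
allowed.

\subsection{Expanding elements as power series}

Let $F=\hat TV$ be the algebra of formal series in paths, and let $\fm$
be its augmentation ideal. Thus $\fm^n$ consists of the series in paths
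of length at least $n$. The closure of an ideal $K\subset F$ is
$\bigcap_n(K+\fm^n)$.

\begin{defn}
For $a\in I$ and $\lambda\in(H^2)^\vee$ put
$$\rho(a)=\sum_w f_w(a)\,w,\qquad
m^\vee(\lambda)=\sum_w\lambda(m_w)\,w.$$
Extend $\rho$ by the identity on $S$ to a bimodule map $\rho:A\to F$.
Let $J$ be the closed ideal generated by the image of $m^\vee$, and put
$$E_n=F/(J+\fm^n),\qquad \hat E=F/J=\varprojlim E_n.$$
\end{defn}

Note that $J\subset\fm^2$, since $m_1=0$, and that for $a\in I$ the
linear term of $\rho(a)$ is the class of $a$ in $V$.

Each $t\in I\otimes I$ defines a functional $\lambda_t\in(H^2)^\vee$ by
$\lambda_t(h)=f_1(h)(t)$.

\begin{lem}\label{error}
For any $t=\sum a_s\otimes b_s\in I\otimes I$ we have
$$\sum\rho(a_s)\rho(b_s)-\rho(\mu t)\equiv m^\vee(\lambda_t)$$
modulo the closure of $\fm J+J\fm$.
\end{lem}

\begin{proof}
Evaluate (\ref{morphism}) at $t$, multiply by $w$, and sum over all $w$.
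The result is
$$-\rho(\mu t)+\sum\rho(a_s)\rho(b_s)
=\sum_{u,v}u\,m^\vee(\lambda_{u,v})\,v,$$
where $\lambda_{u,v}(h)=f(u^*\otimes h\otimes v^*)(t)$. The terms with
both $u$ and $v$ trivial add up to $m^\vee(\lambda_t)$. Every other term
lies in $\fm J+J\fm$.
\end{proof}

\begin{lem}\label{cycles}
For any $\lambda\in(H^2)^\vee$ and any $n$ there is a $t\in\ker\mu$ with
$m^\vee(\lambda)\equiv m^\vee(\lambda_t)$ modulo $\fm^{n+1}$.
\end{lem}

\begin{proof}
A $2$-cochain that vanishes on $\ker\mu$ factors through $\mu$, so it is
a coboundary. Hence $f_1$ embeds $H^2$ in $(\ker\mu)^\vee$. It follows
that on any finite-dimensional subspace of $H^2$ the functional
$\lambda$ agrees with $\lambda_t$ for some $t\in\ker\mu$. Apply this to
the span of the $m_w$ with $w$ of length at most $n$.
\end{proof}

\subsection{Recovering the completion}

\begin{thm}\label{main}
Let $A=S\oplus I$ be an augmented $S$-algebra with $\Ext^1_A(S,S)$
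finite-dimensional. Then $\rho$ induces algebra isomorphisms
$\rho_n:A/I^n\to E_n$ for all $n$, and hence an isomorphism of augmented
$S$-algebras $\hat A\cong\hat E$.
\end{thm}

\begin{proof}
By Lemma \ref{error} the map $\rho$ is multiplicative modulo $J$. Since
$\rho(I)\subset\fm$, it induces homomorphisms $\rho_n$. The map $\rho_2$
is the identity of $S\oplus V$. So the image of any $\rho_n$ contains
each arrow, and hence each path, up to longer paths. Thus every $\rho_n$
is surjective.

Suppose that $\rho_n$ is bijective for some $n\geq2$. By lifting the
images of the arrows, we can lift the composite
$F\to E_n\xrightarrow{\rho_n^{-1}}A/I^n$ to a map of augmented
$S$-algebras
$$\pi:F\to A/I^{n+1},\qquad \pi(\fm^{n+1})=0.$$
By construction $\pi(J)$ lies in $I^n/I^{n+1}$, and so does
$\pi\rho(a)-a$ for every $a\in A$. This ideal is annihilated by $I$ on
both sides. Therefore $\pi$ kills $\fm J+J\fm$, hence also its closure,
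and $\pi\rho(a)\,\pi\rho(b)=ab$ for all $a,b\in I$. Applying $\pi$ to
Lemma \ref{error} now gives, in $A/I^{n+1}$,
\begin{equation}\label{key}
\mu t-\pi\rho(\mu t)=\pi\big(m^\vee(\lambda_t)\big)
\qquad\text{for all }t\in I\otimes I.
\end{equation}

We read this equation twice. For $t\in\ker\mu$ the left side is zero. By
Lemma \ref{cycles}, $\pi$ therefore kills the whole image of $m^\vee$,
so it kills $J$ and descends to $E_{n+1}$. But then the right side is
zero for \emph{every} $t$, which says that $\pi\rho_{n+1}$ is the
identity on $I^2/I^{n+1}$.

Since $\rho_n$ is injective, the kernel of $\rho_{n+1}$ is contained in
$I^n/I^{n+1}\subset I^2/I^{n+1}$. Hence this kernel is zero, and the
induction is complete.
\end{proof}

\begin{rem}
The closure in the definition of $J$ is implicit in \cite{segal}, where
$\hat E$ is treated as the limit of its nilpotent quotients. It cannot
be dropped. For $A=k\langle x,y\rangle/(y^2)$ with a graded choice of
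$m$, the image of $m^\vee$ is spanned by $y^2$. In a finite sum
$\sum p_sy^2q_s$, the coefficients of the words $x^iy^2x^j$ form a
matrix of finite rank. So $\sum_n x^ny^2x^n$ lies in the closure of the
ideal $(y^2)$ but not in the ideal itself. The powers of the
augmentation ideal then have non-zero intersection in $F/(y^2)$, whereas
in $\hat A$ they intersect in zero.
\end{rem}

\begin{rem}
Suppose instead that $S$ is a finite product of matrix algebras over
$k$, for example any finite-dimensional semi-simple
$\mathbb{C}$-algebra. Let $e$ be a sum of primitive idempotents, one
from each factor. Since $SeS=S$, the algebra $eAe$ is Morita equivalent
to $A$, is augmented over $eSe=k^r$, and satisfies $(eIe)^n=eI^ne$. So
the theorem presents $e\hat Ae$, and we recover $\hat A$ as
$Se\otimes_{eSe}e\hat Ae\otimes_{eSe}eS$.
\end{rem}

\subsection{The graded case}

Now let $A$ be $\mathbb{N}$-graded, with $A_0=S$ and $I=A_{>0}$. In this
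subsection $\vee$ denotes the graded dual, also in the definitions of
$C$ and $H$, and we choose $m$ and $f$ to preserve the internal grading.
We recover \cite[Theorem 2.16]{segal}, which for $r=1$ goes back to
\cite{LPWZ}.

\begin{thm}
If $H^1$ is finite-dimensional in each internal degree, then $\rho$
induces an isomorphism of graded $S$-algebras
$$A\cong\frac{T\big((H^1)^\vee\big)}{\big(m^\vee (H^2)^\vee\big)}.$$
\end{thm}

\begin{proof}
Choose homogeneous arrows, put $F=TV$, and let $J$ be the ordinary ideal
generated by the image of $m^\vee$. There are finitely many paths of
each degree. So the sums defining $\rho(a)$ and $m^\vee(\lambda)$ are
finite, as are those in the proof of Lemma \ref{error}. That lemma
therefore holds with no closure, and $\rho$ induces a graded
homomorphism $A\to F/J$.

Lifts of the arrows generate $A$, so $A$ and $H^2$ are
finite-dimensional in each degree. The embedding of $H^2$ in
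$(\ker\mu)^\vee$ then shows that every $\lambda\in(H^2)^\vee$ equals
$\lambda_t$ for some $t\in\ker\mu$. Thus both lemmas hold, and the proof
of Theorem \ref{main} shows that every $\rho_n$ is bijective. Finally,
$I^n$ and $\fm^n$ vanish in degrees below $n$, so $A\to F/J$ is
bijective in each degree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{booth} M. Booth, \emph{The derived deformation theory of a
point}, arXiv:2009.01590.

\bibitem{chen} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer.
Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{kadeishvili} T. Kadeishvili, \emph{The algebraic structure in
the homology of an $A(\infty)$-algebra}, Soobshch. Akad. Nauk Gruzin.
SSR \textbf{108} (1982), 249--252.

\bibitem{kawamata} Y. Kawamata, \emph{On non-commutative formal
deformations of coherent sheaves on an algebraic variety},
arXiv:1908.11483.

\bibitem{keller} B. Keller, \emph{$A$-infinity algebras in
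representation theory}, in Representations of Algebras, Beijing Normal
University Press, 2002.

\bibitem{laudal} O. A. Laudal, \emph{Noncommutative deformations of
modules}, Homology Homotopy Appl. \textbf{4} (2002), 357--396.

\bibitem{lefevre} K. Lef\`evre-Hasegawa, \emph{Sur les
$A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003,
arXiv:math/0310337.

\bibitem{LPWZ} D.-M. Lu, J. H. Palmieri, Q.-S. Wu and J. J. Zhang,
\emph{$A$-infinity structure on Ext-algebras}, J. Pure Appl. Algebra
\textbf{213} (2009), 2017--2037.

\bibitem{PQ} A. P\'al and G. Quick, \emph{On the completed group algebra
and formality for pro-$p$ groups}, arXiv:2612.15091.

\bibitem{positselski} L. Positselski, \emph{Koszulity of cohomology $=$
$K(\pi,1)$-ness $+$ quasi-formality}, arXiv:1507.04691.

\bibitem{segal} E. Segal, \emph{The $A_\infty$ deformation theory of a
point and the derived categories of local Calabi-Yaus}, J. Algebra
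\textbf{320} (2008), 3232--3268, arXiv:math/0702539.

\bibitem{stallings} J. Stallings, \emph{Homology and central series of
groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem{WE} C. Wang-Erickson, \emph{Presentations of non-commutative
deformation rings via $A_\infty$-algebras and applications to
deformations of Galois representations and pseudorepresentations},
arXiv:1809.02484.

\bibitem{WE2} C. Wang-Erickson, \emph{Higher Yoneda product structures
and Iwasawa algebras modulo $p$}, arXiv:2101.06295.

\end{thebibliography}

\end{document}
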